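# Two-sided bounds on the neutrino transport coefficients of the early universe

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the shear viscosity $\eta$ and the heat conductivity $\kappa$ carried by neutrinos at $1\ {\rm MeV}\lesssim T\lesssim10\ {\rm GeV}$, at leading order in the Fermi theory. The linearized collision operator is kept in full, with three flavours, elastic and inelastic reactions, gain terms and Fermi–Dirac statistics. Upper and lower bounds are derived analytically. They fix $\eta$ to better than $\pm2\%$ for each of the six particle contents considered. In the lepton era, $0.1165\le G_F^2T\eta\le0.1200$ and $3.93\le G_F^2T^2\kappa\le4.82$. This viscosity is almost 40% above the published Chapman–Enskog value. The heat conductivity exceeds the relaxation-time relation $\kappa=5\eta/T$ by a factor of more than six.

## 1 Introduction

From their decoupling up to temperatures of several GeV, neutrinos have by far the longest mean free path in the primordial plasma. They therefore control the damping of anisotropies and sound waves [1, 2, 3], the smoothing of inhomogeneities [4] and the dissipation of magnetohydrodynamic flows [5].

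Ahonen [6] computed the electrical conductivity, $\kappa$ and $\eta$ in this interval. He kept only the loss term of the collision integral, with all particles except a test particle in equilibrium. For electromagnetic and strong interactions his results were superseded by the leading-order calculation of Arnold, Moore and Yaffe [7], extended for QCD in [8]. For the neutrino viscosity, which dominates on large scales, [7] gives the scaling law and leaves the coefficient undetermined.

Gain terms for neutrinos were included by de Groot and collaborators [9] and by Hoogeveen et al. [10]. Husdal [11] extended the latter work to three generations. The calculations [10, 11] use the first Chapman–Enskog approximation, classical collision integrals and elastic reactions only. Recent work with quantum statistics gives the neutrino interaction rate with QED corrections [12] and momentum-averaged rates for self-interacting neutrinos [13]. Cosmological applications commonly use a single mean free time [3, 5].

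None of these treatments, however, gives $\eta$ or $\kappa$ for the complete weak collision operator with a known error. Here we enclose both coefficients between explicit bounds. The variational principle is standard [7], and two-sided bounds on transport coefficients go back to [14]. The new steps are the reduction of all weak reactions to three quadratic forms and the estimates of these forms with Pauli blocking. No numerical integration is used. The electrical conductivity is known at leading order [7] and is not reconsidered.

Section 2 sets up the problem. Sections 3 and 4 treat $\kappa$ and $\eta$, and Section 5 collects the results.

## 2 The general formalism

### 2.1 The energy-stress tensor

In the local rest frame of the charged particles, whose velocity is $U$, the coefficients are defined by

$$\delta T^{ij}=-\eta\left(\partial_iU_j+\partial_jU_i-\tfrac23\delta_{ij}\nabla\cdot U\right),\qquad \delta T^{0i}=-\kappa\,(\partial_iT+T\partial_tU_i).$$

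Thus $\kappa$ measures the flow of neutrino energy relative to the charged plasma.

As in [6], chemical potentials vanish, and each charged fermion is either massless or absent. Charged particles equilibrate much faster than neutrinos, so at leading order they are in local equilibrium. Oscillations are discussed in Section 5.

We set $T=1$ and write $f=1/(e^E+1)$ and $\phi=1-f$. The departure from equilibrium of $\nu_a$ and $\bar\nu_a$ is proportional to $f\phi\,\boldsymbol\chi_a$, where $\boldsymbol\chi_a=\chi_a(E)\,Y(\hat{\mathbf p})$. For $\kappa$ we have $\ell=1$ and $Y=\hat p^i$. For $\eta$ we have $\ell=2$ and $Y=\sqrt{3/2}\,(\hat p^i\hat p^j-\delta^{ij}/3)$. In both cases $Y(\hat{\mathbf p})\cdot Y(\hat{\mathbf p}')=P_\ell(\hat{\mathbf p}\cdot\hat{\mathbf p}')$.

### 2.2 The Boltzmann equation

The linearized Boltzmann equation is equivalent [7] to the statement that $3\kappa$ and $15\eta$ are the maxima of

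$$4\sum_a\int\!\frac{d^3p}{(2\pi)^3}f\phi E\chi_a-\frac18\sum\int\! dP_1\cdots dP_4\,(2\pi)^4\delta^4(p_1+p_2-p_3-p_4)\,|{\cal M}|^2f_1f_2\phi_3\phi_4\,|\boldsymbol\chi_1+\boldsymbol\chi_2-\boldsymbol\chi_3-\boldsymbol\chi_4|^2. \tag{1}$$

Here $dP=d^3p/((2\pi)^32E)$, the second sum runs over ordered quadruples of states, and $\chi=0$ for charged particles.

Put $\omega=E_1+E_2$, $\Psi=\phi_1\phi_2$ and $\Psi'=\phi_3\phi_4$, so that $f_1f_2\phi_3\phi_4=e^{-\omega}\Psi\Psi'$. The phase-space measure with weight $32G_F^2s^2e^{-\omega}$ has total mass $48G_F^2/\pi^5$. We denote its normalized average by $\langle\cdot\rangle$ and the corresponding norm by $\|\cdot\|$. The average at fixed $E_1=E$ is $\langle\cdot\rangle_E$.

In this measure $E_1$, $E_2$ and $c=\hat{\mathbf p}_1\cdot\hat{\mathbf p}_2$ are independent, with densities $E^3e^{-E}/6$ and $\frac38(1-c)^2$. Writing $P_2=P_2(c)$, we have

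$$\langle c\rangle=-\tfrac12,\quad\langle c^2\rangle=\tfrac25,\quad\langle P_2\rangle=\tfrac1{10},\quad\langle cP_2\rangle=-\tfrac15,\quad\langle P_2^2\rangle=\tfrac8{35}.$$

There is a second useful set of variables. Let $\mathbf q=\mathbf p_1+\mathbf p_2$ and $\beta=q/\omega$. Then $\omega$, $\beta$ and the centre-of-mass directions of particles 1 and 3 are independent. The first two have densities $\omega^7e^{-\omega}/7!$ and $\frac{105}8\beta^2(1-\beta^2)^2$, and the directions are uniform. The difference $\Delta=E_1-E_2$ is uniform on $[-q,q]$, and $y=1+t/s$ is uniform on $[0,1]$.

With $M=\frac35[1+y^2+(1-y)^2]$, we define three non-negative forms of a single function $\chi$:

$$\begin{aligned}
Q_\nu&=\tfrac14\langle\Psi\Psi'M\,|\boldsymbol\chi_1+\boldsymbol\chi_2-\boldsymbol\chi_3-\boldsymbol\chi_4|^2\rangle,\\
Q_c&=\tfrac3{10}\big\langle\Psi\Psi'\big[(1+y^2)|\boldsymbol\chi_1-\boldsymbol\chi_3|^2+y^2|\boldsymbol\chi_1+\boldsymbol\chi_2|^2\big]\big\rangle,\\
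\Lambda&=\langle\Psi\Psi'M\,|\boldsymbol\chi_1|^2\rangle .
\end{aligned}$$

They describe collisions among neutrinos, collisions with the charged plasma, and absorption. We also put $g=\phi\chi$ and $A=\langle\phi g\rangle$. Writing the collision term of (1) as $160G_F^2{\cal Q}/\pi^5$ and restoring $T$, we get

$$\kappa=\frac{3\pi S_1}{40\,G_F^2T^2},\qquad\eta=\frac{3\pi S_2}{200\,G_F^2T},\qquad S_\ell=\sup\Big\{2\sum_aA[\chi_a]-{\cal Q}\Big\}. \tag{2}$$

The contributions to $\cal Q$ are listed in Table 1. Each two-flavour entry is a symmetric quadratic form, so it is fixed by the two cases $\chi_b=0$ and $\chi_b=\chi_a$.

**Table 1.** Weak reactions, with $|{\cal M}|^2/(32G_F^2s^2)$ in parentheses. Inverse and conjugate reactions are included in the last column, and $a\ne b$. The charged Weyl fermion $F$ is taken left-handed. Its coupling is $\epsilon=T_3-Q\sin^2\theta_W$, plus 1 if $F=l_{aL}$.

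| Reactions | Contribution to $\cal Q$ |
|---|---|
| elastic $\nu_a\nu_a$ $(1)$ and $\nu_a\bar\nu_a$ $(y^2)$ | $\frac12Q_\nu[\chi_a]$ |
| elastic $\nu_a\nu_b$ $(\frac14)$ and $\nu_a\bar\nu_b$ $(\frac14y^2)$; $\nu_a\bar\nu_a\to\nu_b\bar\nu_b$ $(\frac14y^2)$ | $\frac14Q_c[\chi_a-\chi_b]+\frac12Q_\nu[\chi_a,\chi_b]$ |
| elastic $\nu_aF$ $(\epsilon^2)$ and $\nu_a\bar F$ $(\epsilon^2y^2)$; $\nu_a\bar\nu_a\to F\bar F$ $(\epsilon^2y^2)$ | $\epsilon^2Q_c[\chi_a]$ |
| $\nu_al_b\to\nu_bl_a$ $(1)$; $\nu_a\bar l_a\to\nu_b\bar l_b$ and $\nu_a\bar\nu_b\to l_a\bar l_b$ $(y^2)$ | $\Lambda[\chi_a-\chi_b]+2Q_c[\chi_a,\chi_b]$ |
| $\nu_ad\to l_au$ $(3V_{ud}^2)$; $\nu_a\bar u\to l_a\bar d$ and $\nu_a\bar l_a\to u\bar d$ $(3V_{ud}^2y^2)$ | $3V_{ud}^2\,\Lambda[\chi_a]$ |

Let $B_a=\sum_F\epsilon^2$. Let $C_a=3\sum V_{ud}^2$, summed over the quark pairs present, if $l_a$ is present, and $C_a=0$ otherwise. Let $X_{ab}=1$ if $a\ne b$ and both charged leptons are present, and $X_{ab}=0$ otherwise. Summing Table 1 gives

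$${\cal Q}=\sum_{ab}\big(J_{ab}Q_\nu+K_{ab}Q_c+L_{ab}\Lambda\big)[\chi_a,\chi_b],$$

$$J_{ab}=\tfrac14(1+\delta_{ab}),\qquad K=I-J+{\rm diag}(B_a)+X,\qquad L={\rm diag}\Big(C_a+\sum_bX_{ab}\Big)-X .$$

All three matrices are positive semidefinite. The eigenvalues of $J$ are $1,\frac14,\frac14$, and $L$ is diagonally dominant. For $K$, note that $X\ge-I$ and that $B_a>1$ whenever $X\ne0$ (Table 3).

For a triple $\rho=(\rho_\nu,\rho_c,\rho_\Lambda)$ define

$${\cal S}(\rho)=\sum_{ab}\big[(\rho_\nu J+\rho_cK+\rho_\Lambda L)^{-1}\big]_{ab}. \tag{3}$$

If $(Q_\nu,Q_c,\Lambda)\ge\rho A^2$ componentwise for every $\chi$, then $S_\ell\le{\cal S}(\rho)$, as one sees by diagonalizing $J$, $K$ and $L$ separately. If the opposite inequalities hold for one function $\chi$, then taking each $\chi_a$ proportional to it gives $S_\ell\ge{\cal S}(\rho)$. It remains to find such triples.

Let ${\cal P}_j$ project a function of $p_1,p_2$ on the $j$th centre-of-mass partial wave at fixed total four-momentum. Define

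$$G_j=\|{\cal P}_j(\Psi\boldsymbol\chi_1)\|^2,\qquad\Pi_\theta=\langle\Psi\,\boldsymbol\chi_1\!\cdot\!\boldsymbol\chi_2\;({\cal P}_0+\theta{\cal P}_2)\Psi\rangle .$$

Expanding in Legendre polynomials of $2y-1$, the kernel $y^2$ acts as $\frac13{\cal P}_0+\frac16{\cal P}_1+\frac1{30}{\cal P}_2$, and $M$ acts as ${\sf M}={\cal P}_0+\frac1{25}{\cal P}_2$. Hence

$$Q_\nu=\Lambda+\Pi_{1/25}-2G_0-\tfrac2{25}G_2,\qquad Q_c=\Lambda+\tfrac15\Pi_{1/10}-\tfrac45G_0-\tfrac1{10}G_1-\tfrac1{50}G_2. \tag{4}$$

Even waves are symmetric under $1\leftrightarrow2$ and odd waves are antisymmetric. With $l_0=\langle\phi^2\rangle$, this gives

$$G_0+G_2\le\Sigma_+,\qquad G_1\le\Sigma_-,\qquad\Sigma_\pm=\tfrac12\big(l_0\|g\|^2\pm\langle P_\ell\rangle A^2\big). \tag{5}$$

### 2.3 The Pauli blocking factors

Every explicit Fermi–Dirac average below is a finite sum of products of elementary moments and entries of Table 2.

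**Table 2.** One-particle moments. Each equals $\frac16(k+3)!\sum_{r\ge1}(-1)^{r-1}x_r$, with $x_r=r^{-k-3}$, $r^{-k-4}$ and $(r+\frac14)^{-k-4}$ respectively.

| $k$ | $l_k=\langle\phi^2E^k\rangle$ | $n_k=\langle\phi E^k\rangle$ | $m_k=\langle\phi E^ke^{-E/4}\rangle$ |
|---|---|---|---|
| 0 | 0.90154268 | 0.94703283 | 0.37736944 |
| 1 | 3.78813132 | 3.88847908 | 1.25021653 |
| 2 | 19.4423954 | 19.7110218 | 5.1030258 |
| 3 | 118.266131 | 119.111258 | 24.782158 |
| 4 | 833.77881 | 836.83572 | 139.71054 |

We split the blocking factor as $\Psi=\Psi_0+\delta$, where

$$\Psi_0=1-e^{-\omega/4}\,(1-0.096\,\omega+0.045\,\Delta^2).$$

Expanding the square gives

$$\langle\delta^2\rangle=8.27\times10^{-5},\qquad\langle\omega\delta^2\rangle=7.97\times10^{-4},\qquad\langle\omega^2\delta^2\rangle=8.7\times10^{-3}. \tag{6}$$

In particular $\|\delta\|<0.0091$.

The function $W=e^{-\omega/4}(\Delta^2-q^2/3)$ is a pure $j=2$ wave. It has $\|W\|^2=0.82212$ and $\langle\Psi W\rangle=\frac43m_0m_2-\frac53m_1^2=-0.037434$. Since $(1-{\cal P}_0)\Psi_0=-0.045W$, the part of $(1-{\cal P}_0)\Psi$ orthogonal to $W$ has norm at most $\|\delta\|$. Therefore

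$$\|(1-{\cal P}_0)\Psi\|^2\le\frac{\langle\Psi W\rangle^2}{\|W\|^2}+\|\delta\|^2<0.0423^2. \tag{7}$$

For $-\frac1{50}\le\theta\le1$, the Schwarz inequality now gives

$$\big|\Pi_\theta-\langle P_\ell\rangle A^2\big|\le1.02\times0.0423\,\langle P_\ell^2\rangle^{1/2}\|g\|^2\le\begin{cases}0.0273\,\|g\|^2,&\ell=1,\\0.0207\,\|g\|^2,&\ell=2.\end{cases} \tag{8}$$

Next we bound the loss term. It is $\Lambda=\langle\gamma g^2\rangle$, where $\phi\gamma=\langle\phi_2\Psi'M\rangle_E$. Since $1/\Psi'=1+e^{-\omega}+e^{-E_3}+e^{-E_4}$, the Schwarz inequality gives

$$n_0^2\le\phi\gamma\,\langle\phi_2M/\Psi'\rangle_E\le\phi\gamma\,\big[n_0+(1-n_0)e^{-E}+2\langle Me^{-E_3}\rangle_E\big].$$

The outgoing energy is

$$E_3=\Big|\sqrt{yE}+e^{i\varphi}\sqrt{(1-y)E_+}\Big|^2+(1-y)E_-,\qquad E_\pm=\tfrac12E_2(1\pm c), \tag{9}$$

where $\varphi$ is a uniform azimuth. The variables $E_\pm$ are independent, with densities $e^{-E_+}$ and $\frac12E_-^2e^{-E_-}$. At fixed $y$ the mean of $e^{-E_3}$ is therefore $(2-y)^{-4}e^{-xE}$, with $x=y/(2-y)$. Hence

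$$2\langle Me^{-E_3}\rangle_E=\tfrac3{10}\int_0^1(1+3x^2)e^{-xE}dx\le0.0833+1.009\,e^{-E}.$$

The last step holds because the integral is concave in $e^{-E}$ and so lies below its tangent at $E=3$. It follows that

$$\gamma\ge\frac{n_0^2\,(1+e^{-E})}{1.0304+1.062\,e^{-E}}>0.857 .$$

Now put

$$D=(1-{\sf M})\Psi=-0.0432\,W+\delta',\qquad\delta'=(1-{\sf M})\delta .$$

The remainder $\delta'$ is orthogonal to all functions of the total four-momentum, and $\|\delta'\|\le\|\delta\|$. We have $\phi(\gamma-l_0)=-\langle\phi_2D\rangle_E$. By (7), both $\langle\Psi D\rangle$ and $\|D\|^2$ are below 0.0018. Thus

$$\Big\langle\frac{\phi^2}\gamma\Big\rangle=1+\frac1{l_0^2}\Big[\langle\Psi D\rangle+\Big\langle\frac{\phi^2(\gamma-l_0)^2}\gamma\Big\rangle\Big]\le1+\frac{0.0018}{l_0^2}\Big(1+\frac{l_0}{0.857}\Big)<1.005 .$$

Since $A^2\le\Lambda\langle\phi^2/\gamma\rangle$, we conclude that

$$\Lambda\ge0.857\,\|g\|^2,\qquad\Lambda\ge0.995\,A^2. \tag{10}$$

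Our main trial function is $\chi_*=1+E/10$, for which $A_*=1.280356$ and $\|g_*\|^2=1.853593$. In $\Lambda[\chi_*]=l_0\|g_*\|^2-\langle\Psi|\boldsymbol\chi_1|^2D\rangle$, the $W$ part of $D$ contributes $-0.002496$. The function $\frac12\Psi(|\boldsymbol\chi_1|^2+|\boldsymbol\chi_2|^2)$ has variance 0.2714, so $\delta'$ contributes at most 0.0048. Hence

$$\Lambda[\chi_*]\le1.6734<1.021\,A_*^2. \tag{11}$$

## 3 Thermal conductivity

In this section $\ell=1$. Eliminating $G_0$ from (4) gives

$$Q_c=\tfrac25Q_\nu+\tfrac35\Lambda-\tfrac15\Pi_{-1/50}-\tfrac1{10}G_1+\tfrac3{250}G_2 .$$

We drop the non-negative terms $Q_\nu$ and $G_2$ and use (5), (8) and (10):

$$Q_c\ge0.6\,\Lambda-0.0506\,\|g\|^2+0.075\,A^2\ge0.613\,A^2 .$$

Therefore

$$S_1\le{\cal S}(0,\ 0.613,\ 0.995). \tag{12}$$

For the lower bound in the lepton era, where $L=0$, take $\chi=E$. Then $A=l_1$, and $Q_\nu=0$ by momentum conservation. The bracket in the definition of $Q_c$ is now symmetric between the initial and final states. Since $\Psi\Psi'\le\frac12(\Psi^2+\Psi'^2)$, replacing $\Psi\Psi'$ by $\Psi^2$ gives an upper bound on $Q_c$. By (9), the mean of $|\mathbf p_1-\mathbf p_3|^2$ at fixed $E_1,E_2,y$ is $(1-y)^2\Delta^2+(1-y)(3+y/2)E_1E_2$. Hence

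$$Q_c\le0.42\,l_0l_2+0.2375\,l_1^2<0.751\,A^2,\qquad S_1\ge{\cal S}(0,\ 0.751,\ 0). \tag{13}$$

When quarks are present we use $\chi_*$ instead. The vectors $\mathbf p_1+\mathbf p_2$ and $\mathbf p_1-\mathbf p_2$ are pure $j=0$ and $j=1$ waves, with squared norms 24 and 56. Projecting on them gives $G_0>0.363$ and $G_1>1.185$, while (8) gives $\Pi_\theta<-0.769$. With (4) and (11),

$$S_1\ge{\cal S}(0.109,\ 0.678,\ 1.021). \tag{14}$$

The resulting values are in Table 3. A calculation with a mean free time [2], or with the loss term alone, does not distinguish $\ell=1$ from $\ell=2$, and with our definitions it gives $\kappa T/\eta=5$. In the lepton era this ratio in fact lies between 32 and 42. Most collisions there are with other neutrinos, and these cannot degrade the neutrino energy flux.

## 4 Viscosity

From here on $\ell=2$.

### 4.1 The lower bound

Let $p_ip_j$ denote the symmetric traceless spatial product, normalized so that $p_1p_1=E_1^2Y_1$. The $j=0,1,2$ components of $p_1p_1$ are

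$$Z_0=\tfrac13(p_1+p_2)(p_1+p_2),\qquad Z_1=\tfrac12(p_1p_1-p_2p_2),\qquad Z_2=\tfrac16(p_1p_1+p_2p_2-4p_1p_2).$$

Their squared norms are $400/3$, $400$ and $920/3$. We multiply them by $\zeta=e^{-\omega/4}+\frac1{20}$ and project $\Psi\boldsymbol\chi_1$ on the results. For $\chi=\chi_*$ and $j=0,1,2$,

$$\langle\Psi\boldsymbol\chi_1\cdot\zeta Z_j\rangle=0.468682,\ 1.985130,\ 1.904477,\qquad\|\zeta Z_j\|^2=2.27724,\ 6.83172,\ 5.23765 .$$

Therefore

$$G_0>0.0964,\qquad G_1>0.5768,\qquad G_2>0.6924. \tag{15}$$

With $U=\frac12|\boldsymbol\chi_1+\boldsymbol\chi_2|^2$ we have, for any $\chi$,

$$\Lambda+\Pi_{1/25}=2\Sigma_+-\langle\Psi UD\rangle .$$

For $\chi_*$ one finds $\Sigma_+=0.917512$ and $0.0432\,\langle\Psi\boldsymbol\chi_1\!\cdot\!\boldsymbol\chi_2W\rangle=0.013012$.

To bound the contribution of $\delta'$, we subtract from $\Psi U$ its projections on $1$, $\omega-8$ and $\omega^2/3-q^2$. These functions are orthogonal to $\delta'$ and to each other. What remains has squared norm

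$$5.0708-1.9985^2-\frac{1.5945^2}8-\frac{10.836^2}{320}<0.63^2 .$$

Hence

$$-\langle\Psi UD\rangle=0.010516\pm0.0058, \tag{16}$$

where the error is a strict bound. Splitting $\Psi$ in the same way,

$$\Pi_{1/10}\le\tfrac1{10}A_*^2+\tfrac{15}{16}\times0.013012+\sqrt{8/35}\,\|g_*\|^2\|\delta\|<0.1843 .$$

Inserting these estimates and (11) into (4) gives $Q_\nu<1.6032$ and $Q_c<1.5617$. Thus

$$S_2\ge{\cal S}(0.978,\ 0.953,\ 1.021). \tag{17}$$

### 4.2 The size of the gain term

The upper bound requires control of $G_0$ for every function. We show that

$$G_0\le\tfrac14\|g\|^2. \tag{18}$$

The argument uses standard properties of Gaussian variables and Laguerre polynomials. A related Laguerre structure was found for $\lambda\phi^4$ theory in [15].

Take four independent standard Gaussian spinors $\lambda_i\in\mathbb C^2$, and form the null momenta $k_i=\lambda_i\lambda_i^\dagger$. The energy $k=|\lambda_1|^2$ has density $ke^{-k}$, and we write $(\cdot,\cdot)$ for the associated scalar product. The sum $P=\sum k_i$ has the Wishart density $\propto s^2e^{-\omega}$, the same as $p_1+p_2$.

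Averaging at fixed $P$ is averaging over the $U(4)$ matrices $R$ that mix the spinors. At fixed $P$, the momentum $k_1$ is distributed as $\xi p_1$, where $\xi=|R_{11}|^2+|R_{12}|^2$ is independent of $p_1$ and has density $6\xi(1-\xi)$. So if

$$g(E)=\int_0^16\xi(1-\xi)\,u(\xi E)\,d\xi,$$

then ${\cal P}_0(gY)$ is the $U(4)$ average of $u(k)Y$. It suffices to consider polynomials $u$ divisible by $k^2$, because the corresponding $g$ are dense.

Let $N_0=-k\partial_k^2-(2-k)\partial_k$ and $N=N_0+6/k$. The eigenfunctions of $N$ are $k^2L_r^{(5)}(k)$, with eigenvalue $r+2$. Multiplied by $Y$, they are Hermite polynomials of degree $N$ in $\lambda_1$ and of degree $N$ in $\bar\lambda_1$. By Mehler's formula, the overlap of such a function with its rotated copy is $|R_{11}|^{2N}$ times its squared norm. The mean of $|R_{11}|^{2N}$ is $6/[(N+1)(N+2)(N+3)]$.

The eigenfunctions of $N_0$ are $L_r^{(1)}$, with eigenvalue $r$. The $\xi$ average sends them to $6L_r^{(3)}/[(r+2)(r+3)]$. Consequently

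$$\|{\cal P}_0(gY)\|^2=\Big(u,\frac6{(N+1)(N+2)(N+3)}u\Big),\qquad\|g\|^2=\Big(u,\frac6{(N_0+2)(N_0+3)}u\Big). \tag{19}$$

We compare the two denominators. Let $v$ be a polynomial divisible by $k^2$ and put $w=v/\sqrt k$. Integration by parts gives

$$\big(v,[(N+2)(N+3)-(N_0+2)(N_0+3)]v\big)=12\int_0^\infty\Big(kw'^2+\frac{11w^2}{4k}+\frac52w^2\Big)ke^{-k}dk .$$

With $\alpha=\sqrt3-\frac12$, the bracket may be replaced under the integral by $k(w'-\alpha w/k)^2+(\alpha+\frac52)w^2$. The right side is therefore at least $44.78\,(w,w)$.

On the other hand, $(N+2)(N+3)[1-\frac9{40}(N+1)]$ equals 6.5 at $N=2$, equals 3 at $N=3$, and is negative for $N\ge4$. Its form is thus at most

$$6.5\,(\sqrt k\,e_0,w)^2+3\,(\sqrt k\,e_1,w)^2,$$

where $e_0,e_1$ are the two lowest normalized eigenfunctions. The matrix of $k$ in these states has diagonal entries 6 and 8 and off-diagonal entry $-\sqrt6$. The last expression is therefore at most $(31.5+\sqrt{173.25})(w,w)<44.67\,(w,w)$.

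Together these give $(N_0+2)(N_0+3)\le\frac9{40}(N+1)(N+2)(N+3)$ as forms. Inversion reverses the inequality, so (19) yields $\|{\cal P}_0(gY)\|^2\le\frac9{40}\|g\|^2$.

Finally write $\Psi\boldsymbol\chi_1=n_0g_1Y_1+(\phi_2-n_0)g_1Y_1$. Only the symmetric part of the second term survives ${\cal P}_0$, and its squared norm is at most $0.55\,(l_0-n_0^2)\|g\|^2$. Since

$$n_0\sqrt{9/40}+\sqrt{0.55\,(l_0-n_0^2)}=0.44922+0.05069<\tfrac12,$$

this proves (18).

### 4.3 The upper bound

Using $G_2\le\Sigma_+-G_0$ in (4), we have $Q_\nu\ge Q^-$, where

$$Q^-=\Lambda+\Pi_{1/25}-1.92\,G_0-0.08\,\Sigma_+=1.92\,(\Sigma_+-G_0)-\langle\Psi UD\rangle. \tag{20}$$

By (8), (10) and (18),

$$Q^-\ge(0.857-0.0207-0.48-0.0361)\|g\|^2\ge0.32\,\|g\|^2. \tag{21}$$

We now show that $\chi_*$ nearly solves the variational problem for $Q^-$. The first step is to compare $a={\cal P}_0(\Psi\boldsymbol\chi_1)$, evaluated for $\chi_*$, with $h=0.2058\,\zeta Z_0$.

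Integration over the centre-of-mass angle gives ${\cal P}_0(E_1^kY_1)=\omega^kt_k(\beta)\,Y(\hat{\mathbf q})$, with

$$t_0=\frac{3[\beta-(1-\beta^2)\,{\rm artanh}\,\beta]}{\beta^3}-2,\quad t_1=\frac{\beta^2}2-\frac{1-\beta^2}4\,t_0,\quad t_2=\frac{\beta^2}3,\quad t_3=\frac{\beta^2}4 .$$

Integrating by parts and using $\int_0^1{\rm artanh}\,\beta\;d\beta/(1+\beta)=\pi^2/24$, we obtain

$$\langle\beta^4\rangle=\tfrac5{33},\quad\langle t_0\beta^2\rangle=\tfrac1{12},\quad\langle t_1\beta^2\rangle=\tfrac1{15},\quad\langle t_0^2\rangle=84\pi^2-829,\quad\langle t_1^2\rangle=10\pi^2-\tfrac{296}3 .$$

So $\tilde t_0=t_0-0.55\beta^2$ and $\tilde t_1=t_1-0.44\beta^2$ are orthogonal to $\beta^2$, with norms below 0.03061 and 0.00664.

Let $a_0$ be the function obtained from $a$ by replacing $\Psi$ with $\Psi_0$. Then

$$a_0-h=\big[\Theta\,\tilde t_0+\Xi\,\tilde t_1+H\beta^2\big]\,Y(\hat{\mathbf q}),$$

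where

$$\begin{aligned}
\Theta&=1-e^{-\omega/4}(1-0.096\,\omega+0.045\,\omega^2),\\
\Xi&=0.1\,\omega\Theta+0.18\,\omega^2e^{-\omega/4},\\
H&=0.55\,\Theta+0.44\,\Xi+e^{-\omega/4}(0.0015\,\omega^3-0.06\,\omega^2)-0.0686\,\zeta\omega^2 .
\end{aligned}$$

Elementary integrals give $\|\Theta\|<0.5912$, $\|\Xi\|<1.903$ and $\|H\|^2<0.00085$. Hence $\|a_0-h\|<0.033$.

To include $\delta$, put $\Omega^2=1+\omega/10+\omega^2/200$. This bounds $\frac12(|\boldsymbol\chi_1|^2+|\boldsymbol\chi_2|^2)$, and (6) gives $\|\Omega\delta\|<0.0144$. Symmetrizing as before, $\|a-a_0\|\le\sqrt{0.55}\,\|\Omega\delta\|<0.011$. Thus

$$\|a-h\|<0.044,\qquad G_0[\chi_*]=2\langle a\cdot h\rangle-\|h\|^2+\|a-h\|^2<0.0985. \tag{22}$$

Equations (16), (20) and (22) give $Q^-[\chi_*]>1.5772$.

The second step is to bound the residual. Let $\mu=1.24$ and let $u$ be any square-integrable function. Polarizing (20) gives

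$$\begin{aligned}
Q^-[\chi_*,u/\phi]-\mu\langle\phi u\rangle={}&\langle ru\rangle-\big\langle\delta'\chi_*(E_1)\,(u_1\phi_2+u_2\phi_1P_2)\big\rangle\\
&-1.92\,\big\langle(a-h)\cdot{\cal P}_0(u_1\phi_2Y_1)\big\rangle,
\end{aligned} \tag{23}$$

where

$$r=0.96\,l_0g_*+(0.096A_*-\mu)\phi+0.0432\,\big\langle\phi_2W[\chi_*(E)+\chi_*(E_2)P_2]\big\rangle_E-1.92\,\langle\phi_2\,h\cdot Y_1\rangle_E .$$

With the moments of Table 2, this is

$$\begin{aligned}
r={}&\phi\,(0.0865481E-0.251605)-0.0129809+0.0256080E-0.00623678E^2\\
&+e^{-E/4}\,(0.101588+0.0842794E-0.0463905E^2+0.00108682E^3).
\end{aligned}$$

Its squared norm is $3.5\times10^{-5}$, so the first term of (23) is at most $0.0065\|u\|$ in modulus.

For the second term, $\|u_1\phi_2+u_2\phi_1P_2\|^2\le(1+\frac15+\frac8{35})\,l_0\|u\|^2$. Also $\|\delta'\chi_*(E_1)\|\le\|\Omega\delta\|$, because $\delta'$ is symmetric and $\Omega$ commutes with $\sf M$. This term is therefore at most $0.0164\|u\|$. By (18) and (22), the third term is at most $0.0423\|u\|$. The whole residual is below $0.0652\|u\|$.

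Write $g=g_*+u$ and complete the square using (21). For every $\chi$,

$$2\mu A-Q^-\le2\mu A_*-Q^-[\chi_*]+\frac{0.0652^2}{0.32}<1.6114 .$$

Maximizing the left side over the normalization of $\chi$ gives $\mu^2A^2/Q^-\le1.6114$. Hence

$$Q_\nu\ge Q^-\ge0.954\,A^2 .$$

The bound on $Q_c$ needs no new integrals. From (4), (5) and (20),

$$Q_c\ge\tfrac{13}{32}Q^-+\tfrac{19}{32}\Lambda-\tfrac{33}{160}\Pi_{-1/55}-\tfrac1{10}\Sigma_-+\tfrac1{80}\Sigma_+ .$$

Then (8) and (10) give

$$Q_c\ge\tfrac{13}{32}Q^-+\tfrac{19}{32}\Lambda-0.0438\,\|g\|^2-0.015\,A^2\ge0.912\,A^2 .$$

Combining these with (10) and (17), we reach the main result:

$$\boxed{\ {\cal S}(0.978,\ 0.953,\ 1.021)\ \le\ \frac{200}{3\pi}\,G_F^2T\,\eta\ \le\ {\cal S}(0.954,\ 0.912,\ 0.995).\ } \tag{24}$$

The couplings and the particle content enter only through the $3\times3$ matrices in (3).

We can now compare with [11]. At $T=10^{10}$ K that paper lists $1.241\times10^{26}\ {\rm g\,cm^{-1}s^{-1}}$ for neutrinos alone, which is $G_F^2T\eta=0.1060$. To reproduce its approximations, we set $\phi=1$ and $\chi=E^2$ in (2) and keep only elastic collisions among neutrinos. This gives $A=20$, ${\cal Q}=1600.8$ and $G_F^2T\eta=0.1060$, an independent check of our normalization.

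With relativistic electrons included, the result of [11] corresponds to $G_F^2T\eta=0.085$, well below our lower bound 0.1165. The main cause is the Chapman–Enskog function $\chi=E^2$. The weak collision rate grows linearly with energy, so the true solution varies much more slowly.

## 5 Summary

Table 3 gives the values that follow from (12)–(14) and (24) for the six particle contents of [6]. The viscosity is fixed to $\pm1.5\%$ in the lepton era and to better than $\pm2\%$ in every case. The bounds on the heat conductivity are wider, ranging from about $\pm3\%$ to $\pm10\%$.

**Table 3.** Bounds on the total neutrino viscosity and heat conductivity for $\sin^2\theta_W=0.23$. The value of $C_a$ applies to flavours whose charged lepton is present.

| Charged fermions | $B_e,\ B_\mu,\ B_\tau$ | $C_a$ | $G_F^2T\,\eta$ | $G_F^2T^2\kappa$ |
|---|---|---|---|---|
| $e$ | 0.5858, 0.1258, 0.1258 | 0 | 0.1165 – 0.1200 | 3.93 – 4.82 |
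| $e\,\mu\,u\,d$ | 1.6979, 1.6979, 1.2379 | 2.85 | 0.03648 – 0.03781 | 0.309 – 0.356 |
| $e\,\mu\,u\,d\,s$ | 2.2532, 2.2532, 1.7932 | 3 | 0.03076 – 0.03191 | 0.247 – 0.282 |
| $e\,\mu\,u\,d\,s\,c$ | 2.6843, 2.6843, 2.2243 | 6 | 0.02412 – 0.02503 | 0.185 – 0.209 |
| $e\,\mu\,\tau\,u\,d\,s\,c$ | all 2.8101 | 6 | 0.01209 – 0.01250 | 0.0744 – 0.0793 |
| $e\,\mu\,\tau\,u\,d\,s\,c\,b$ | all 3.3653 | 6 | 0.01157 – 0.01197 | 0.0715 – 0.0764 |

Flavour oscillations, which matter at a few MeV, widen these bounds only moderately. In the density-matrix equation [16], the linearized collision operator $\cal C$ is symmetric and non-negative. It does not mix diagonal with off-diagonal perturbations, and on the diagonal ones it is the operator used above. Oscillations add an antisymmetric commutator term $\cal O$, which annihilates flavour-blind perturbations.

Let $({\cal C}+{\cal O})\chi=x$, where $x$ is the source. Then $(x,\chi)=(\chi,{\cal C}\chi)$, so $(x,\chi)=2(x,\chi)-(\chi,{\cal C}\chi)$ and our upper bounds still hold. For flavour-blind $v$ we have $(x,v)^2=({\cal C}\chi,v)^2\le(x,\chi)(v,{\cal C}v)$, so flavour-blind trial functions still give lower bounds. In the lepton era, for arbitrary mixing parameters and matter potentials, it follows that

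$$0.1136\le G_F^2T\eta\le0.1200,\qquad3.37\le G_F^2T^2\kappa\le4.82 .$$

All these intervals bound the exact solution of the leading-order kinetic equation. They do not include fermion mass thresholds, radiative corrections or terms of relative order $G_F^2T^4/\alpha_{\rm em}^2$, which become important near 10 GeV. When quarks are present, QCD corrections are expected to exceed the width of the viscosity intervals, especially near the crossover. In the lepton era, QED corrections change the interaction rate by up to about 2% [12], which is comparable to the remaining uncertainty in $\eta$.
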